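\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\ep{\text{e}}
\def\g{\mathsf{g}}
\def\s{\mathsf{s}}
\def\k{\mathsf{k}}
\def\n{\mathsf{n}}

\begin{document}

\title{The Ground State of the $QQq$-Quark System in String Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the minimal energy of two heavy quarks and a light quark in a five-dimensional effective string model, without assuming any symmetry. Above a critical heavy quark separation, the symmetric configuration so far taken as the ground state is a saddle point. The true minimum breaks reflection symmetry and contains a heavy-light diquark. Its energy is exactly the quark-antiquark energy plus a constant. We also find the minimal configuration of a heavy-light baryon, which exists for phenomenological values of the vertex parameter. We then prove that the string breaking distance is strictly larger for $QQq$ than for $Q\bar Q$, and bound the difference explicitly. The exact formula for the energy extends to connected tree configurations with any number of light quarks.
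\end{abstract}
\maketitle

\section{Introduction}
\renewcommand{\theequation}{1.\arabic{equation}}
\setcounter{equation}{0}

Static potentials have been the starting point of heavy hadron spectroscopy since the Cornell model \cite{cornell}. For a doubly heavy baryon such as $\Xi_{cc}^{++}$ \cite{lhcb}, the relevant potential is the energy of the gluons and a light quark in the presence of two sources at a distance $\ell$. Heavy quark-diquark symmetry controls it at small $\ell$ \cite{wise}. Much less is known at large $\ell$, where lattice data are scarce \cite{lattice} and one relies on effective strings \cite{soto}.

A description based on the gauge/string duality was given by Andreev \cite{QQq}, who compared two connected string configurations. In configuration I the light quark is midway between the heavy quarks, and the shape takes three forms, for small, intermediate and large $\ell$. Configuration II contains a diquark $[Qq]$. He concluded that the ground state is the symmetric configuration I, that its asymptotic slope is the physical string tension $\sigma$, and that the string breaking distance $\ell_{QQq}$ is close to $\ell_{Q\bar Q}$. The last conclusion rests on two estimates, which give $\ell_{QQq}-\ell_{Q\bar Q}=0.037\,\text{fm}$ and $-0.001\,\text{fm}$. The construction has since been carried over to tetraquarks and pentaquarks \cite{QQqq,QQbqq,penta} and to hot matter \cite{hot}. The description by three configurations is still in use in the recent paper \cite{4Q}.

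These configurations solve the force balance equations, which does not make them minima. In this paper we minimize the energy of the same model over all string shapes and all positions of the baryon vertex and light quark. There is a critical separation $\ell_0$, about $0.7\,\text{fm}$ for the main parameter set of \cite{QQq}. Below it the minimum is symmetric, as was assumed. Above it configuration I is unstable, the minimum is not symmetric, and
\begin{equation}\label{main}
E_{QQq}(\ell)=E_{Q\bar Q}(\ell)+\mu\qquad\text{for all }\ell\geq\ell_0\,,
\end{equation}
with an explicit constant $\mu$. The forces in the two systems therefore agree exactly at finite separation, not only asymptotically. For string breaking we prove that
\begin{equation}\label{main2}
1<\frac{\ell_{QQq}}{\ell_{Q\bar Q}}<1+\frac{1}{2\n^2}\,,
\end{equation}
where $\n$ is the light quark mass parameter. Both results hold throughout the parameter range \eqref{range} below.

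Several ingredients have precedents. A vertex sitting on an undistorted $Q\bar Q$ string appears in configuration II of \cite{QQq} and in the tetraquark of \cite{QQbqq}. These are the closest earlier constructions, but their vertices are not at the position of minimal energy. A vertex that merges with the light flavor sector was found in another holographic model in \cite{seki}. Instabilities of symmetric baryonic strings in flat space were discussed in \cite{flat}. Our lower bound on the string energy is an elementary calibration argument \cite{HL}.

Sec.II specifies the model. In Sec.III we solve the minimization problem, reexamine configurations I and II, and turn to string breaking. In Sec.IV we extend \eqref{main} to more light quarks. Sec.V contains some comments on the scope of the results. Two inequalities are derived in the Appendix.

\section{Preliminaries}
\renewcommand{\theequation}{2.\arabic{equation}}
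\setcounter{equation}{0}

The model is that of \cite{QQq,strb}, at zero temperature and baryon chemical potential. Its metric is
\begin{equation}\label{metric}
ds^2=\ep^{\s r^2}\frac{R^2}{r^2}\bigl(dt^2+d\vec x^{\,2}+dr^2\bigr)\,.
\end{equation}
We measure lengths in units of $1/\sqrt{\s}$ and energies in units of $\g\sqrt{\s}$, where $\g=R^2/2\pi\alpha'$. The soft wall is then at $r=1$, and $\sigma=\ep$. We call $r$ the depth. The heavy quarks are on the boundary $r=0$, at $x=\pm\ell/2$.

A static configuration is made of Nambu-Goto strings, baryon vertices \cite{witten}, and light quarks at string endpoints. A string has energy $\int w\,dl$, with $dl^2=d\vec x^{\,2}+dr^2$. A vertex has energy $B$ and a light quark has energy $m$. These functions are
\begin{equation}\label{blocks}
w(r)=\frac{\ep^{r^2}}{r^2}\,,\qquad
B(r)=3\k\,\frac{\ep^{-2r^2}}{r}\,,\qquad
m(r)=\n\,\frac{\ep^{r^2/2}}{r}\,.
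\end{equation}
Strings may be arbitrary rectifiable curves and, as in \cite{QQq}, may shrink to points. For a string that runs from the boundary to a point at depth $r$, we impose a cutoff $\epsilon$ and subtract $1/\epsilon$. Its energy is then
\begin{equation}\label{ren}
{\cal Q}(r)+\int w\,(dl-dr)\,,\qquad
{\cal Q}(r)=\sqrt{\pi}\,\text{erfi}(r)-\frac{\ep^{r^2}}{r}=-\frac1r+r+\frac{r^3}{6}+\dots\,,
\end{equation}
where ${\cal Q}'=w$ and the integrand is non-negative.\footnote{In \cite{QQq} the argument of ${\cal Q}$ is $r^2$. We omit the normalization constant $c$ carried by each heavy quark, since it cancels in all the relations between energies.}

We take the parameters in the range
\begin{equation}\label{range}
\k_*\leq\k<0\,,\qquad \n\geq\tfrac32\,,\qquad\text{with}\quad \k_*=-\tfrac14\ep^{1/4}\,.
\end{equation}
It contains both sets used in \cite{QQq}. These are set $L$, with $\s=0.45\,\text{GeV}^2$, $\g=0.176$, $\n=3.057$, and set $P$, with $\s=0.15\,\text{GeV}^2$, $\g=0.44$, $\n=1.589$. It also contains both values of $\k$ used there, namely $\k_*$ and the phenomenological value $-0.102$.

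It is convenient to measure forces in units of the local string tension. We write $m'=-wp$ and $B'=wb$, so that
\begin{equation}\label{pb}
p=\n(1-v)\ep^{-v/2}\,,\qquad b=-3\k(1+4v)\ep^{-3v}\,,\qquad v=r^2\,.
\end{equation}
We need three facts about these functions on $0<v\leq1$.

(i) $p$ decreases from $\n$ to $0$. It equals $1$ at a single point $q=r_q^2$. Since $p>1$ at $v=0.24$, we have $q>0.24$.

(ii) $b$ is positive and has its only maximum at $v=\frac1{12}$, where $b=\k/\k_*$. Hence $b<1$, except when $\k=\k_*$ and $v=\frac1{12}$.

(iii) $p/b$ is strictly decreasing, because
\begin{equation}
\frac{d}{dv}\ln\frac pb=\frac52-\frac{1}{1-v}-\frac{1}{v+\frac14}\leq\frac52-\frac{16}{5}<0\,.
\end{equation}

Finally, $w$, $B$ and $m$ all increase for $r>1$. The map $r\to\min(r,1)$ thus lowers the energy of any configuration that crosses the wall, and we may assume $r\leq1$ everywhere.

\section{The $QQq$ Ground State via Gauge/String Duality}
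\renewcommand{\theequation}{3.\arabic{equation}}
\setcounter{equation}{0}

A connected configuration has one vertex. Strings (1) and (2) join it to the heavy quarks, and string (3) joins it to the light quark. We denote the minimal energy of such configurations by $E_{QQq}(\ell)$. To find it, we split a configuration into two parts and minimize each at fixed depth.

\subsection{The vertex and light quark}

The first part consists of the vertex, string (3) and the light quark. If the vertex is at depth $r$ and the quark at depth $r'$, the energy of string (3) is at least $|{\cal Q}(r')-{\cal Q}(r)|$. Equality requires a straight string along the $r$-direction. Taking $r'<r$ is never favorable, since $m$ is decreasing. For $r'\geq r$ we have to minimize ${\cal Q}+m$, whose derivative is $w(1-p)$. By (i), the minimum is at $r'=\max(r,r_q)$. The least energy of the first part is therefore
\begin{equation}\label{U}
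U(r)=B(r)+M(r)\,,\qquad
M(r)=\begin{cases}E_{Q\bar q}-{\cal Q}(r)\,,& r\leq r_q\,,\\ m(r)\,,& r\geq r_q\,.\end{cases}
\end{equation}
Here $E_{Q\bar q}=\min({\cal Q}+m)={\cal Q}(r_q)+m(r_q)$ is the energy of a heavy-light meson \cite{strb}.

Differentiation gives
\begin{equation}\label{dU}
U'=w\,\bigl(b-\min(1,p)\bigr)\,.
\end{equation}
By (ii), $U$ is strictly decreasing for $r\leq r_q$. On $[r_q,1]$ the ratio $p/b$ falls from a value above $1$ to $0$. So the equation $p=b$, or
\begin{equation}\label{v0}
3\k(1+4v)+\n(1-v)\ep^{5v/2}=0\,,
\end{equation}
has exactly one solution $v_0=r_0^2$ in $(q,1)$.\footnote{This equation also occurs in \cite{QQq}, where it marks the passage from the intermediate to the large $\ell$ form of configuration I.}

Thus $U$ strictly decreases on $(0,r_0]$ and strictly increases on $[r_0,1]$. Its minimum is
\begin{equation}\label{mu}
\mu=U(r_0)=\frac{\n\,\ep^{v_0/2}+3\k\,\ep^{-2v_0}}{\sqrt{v_0}}\,.
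\end{equation}
This is the rest energy of a point-like defect made of the vertex and light quark. What matters below is that the defect is at rest in front of the wall, $r_0<1$.

\subsection{The strings attached to the heavy quarks}

The second part consists of strings (1) and (2). Together they form a curve $\Gamma$ from one heavy quark to the other. Let $\rho$ be its maximal depth, and take any $P$ with $0\leq P\leq w(\rho)$. Since $w$ is decreasing, $w\geq P$ on $\Gamma$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{cal}
w\,dl\geq P\,dx+\sqrt{w^2-P^2}\,|dr|\,.
\end{equation}
We cut $\Gamma$ at a deepest point and integrate. Each half covers all depths from $0$ to $\rho$, and the total change of $x$ is $\ell$. With the subtraction \eqref{ren}, we get
\begin{equation}\label{G}
E[\Gamma]\geq G(\ell,\rho)\equiv\max_{0\leq P\leq w(\rho)}\bigl[P\ell+2S(P,\rho)\bigr]\,,\qquad
S(P,\rho)={\cal Q}(\rho)-\int_0^\rho dr\,\Bigl(w-\sqrt{w^2-P^2}\Bigr)\,.
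\end{equation}
Equality holds if and only if $\Gamma$ lies in the $xr$-plane, $r$ is monotonic on each half, and $dx/dl=P/w$ with $P$ the maximizing value.

The derivatives of $S$ are
\begin{equation}\label{dS}
\partial_\rho S=\sqrt{w^2(\rho)-P^2}\,,\qquad
-\partial_PS=X(P,\rho)\equiv\int_0^\rho\frac{P\,dr}{\sqrt{w^2-P^2}}\,.
\end{equation}
The expression maximized in \eqref{G} thus has $P$-derivative $\ell-2X$ and is strictly concave. The largest value of $2X$ is
\begin{equation}\label{Lam}
\Lambda(\rho)=2X\bigl(w(\rho),\rho\bigr)=2\rho\int_0^1\frac{C\,du}{\sqrt{1-C^2}}\,,\qquad C=u^2\ep^{\rho^2(1-u^2)}\,.
\end{equation}
This is the quark separation for a $Q\bar Q$ string with turning point $\rho$ \cite{az}. Since $C$ grows with $\rho$, we have $\Lambda'>0$. Moreover, $\Lambda(0)=0$ and the integral diverges at $\rho=1$. So for each $\ell$ there is a unique $\rho_\ell<1$ with $\Lambda(\rho_\ell)=\ell$. There are now two cases.

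If $\rho\geq\rho_\ell$, the maximum is at $2X(P,\rho)=\ell$. The bound is attained by a single curve, made of two mirror-image arcs. They meet at $x=0$, each at an angle $\alpha\geq0$ to the $x$-axis, with $\cos\alpha=P/w(\rho)$. The angle vanishes only for $\rho=\rho_\ell$. From \eqref{dS},
\begin{equation}\label{Gp}
\partial_\rho G=2w(\rho)\sin\alpha\,.
\end{equation}

If $\rho<\rho_\ell$, the maximum is at $P=w(\rho)$. The bound is attained by two arcs joined by a straight segment of length $\ell-\Lambda(\rho)$ at depth $\rho$. In this case
\begin{equation}\label{Gm}
\partial_\rho G=w'(\rho)\bigl(\ell-\Lambda(\rho)\bigr)<0\,.
\end{equation}

In summary, $G$ is the least energy of $\Gamma$ at given depth. It is continuously differentiable in $\rho$, and has its only minimum at $\rho=\rho_\ell$. There $\Gamma$ is the smooth $Q\bar Q$ string, and
\begin{equation}\label{QQb}
E_{Q\bar Q}(\ell)=G(\ell,\rho_\ell)\,,\qquad \frac{dE_{Q\bar Q}}{d\ell}=w(\rho_\ell)>\ep\,.
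\end{equation}
The second formula is the familiar expression for the force, and follows from \eqref{dS}.

\subsection{The connected configuration of minimal energy}

We now put the parts together. The vertex can be at any point of $\Gamma$, so its depth can take any value in $(0,\rho]$. The best choice is $\min(\rho,r_0)$. The whole problem thus reduces to a minimization over one variable,
\begin{equation}\label{master}
E_{QQq}(\ell)=\min_{0<\rho\leq1}\Bigl[G(\ell,\rho)+U\bigl(\min(\rho,r_0)\bigr)\Bigr]\,.
\end{equation}
The outcome depends on whether the $Q\bar Q$ string reaches the depth $r_0$. This defines the critical separation
\begin{equation}\label{l0}
\ell_0=\Lambda(r_0)\,,
\end{equation}
which is finite because $r_0<1$.

\subsubsection{Small and intermediate $\ell$}

Let $\ell<\ell_0$, so that $\rho_\ell<r_0$. Both terms in \eqref{master} decrease on $(0,\rho_\ell]$, and their sum has a positive derivative on $[r_0,1]$. The minimum is therefore at a stationary point in $[\rho_\ell,r_0)$. The vertex must then be at the deepest point of $\Gamma$, which is at $x=0$. By \eqref{dU} and \eqref{Gp},
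\begin{equation}\label{alpha}
2\sin\alpha=\min(1,p)-b\,,\qquad \ell=2X\bigl(w(\rho)\cos\alpha,\rho\bigr)\,,
\end{equation}
with $p$ and $b$ taken at $r=\rho$. These are the equations of \cite{QQq} for small $\ell$ (when $\rho\leq r_q$) and intermediate $\ell$ (when $\rho\geq r_q$).

So below $\ell_0$ every minimum is symmetric, and the ansatz of \cite{QQq} is justified.\footnote{If \eqref{alpha} had several solutions at given $\ell$, \eqref{master} would select the lowest. The numerical analysis of \cite{QQq} finds only one for the parameters used there. We do not need this fact.}

\subsubsection{Large $\ell$}

Now let $\ell\geq\ell_0$, so that $\rho_\ell\geq r_0$. At $\rho=\rho_\ell$ both terms in \eqref{master} take their least possible values, and the first does so nowhere else. Hence
\begin{equation}\label{exact}
E_{QQq}(\ell)=E_{Q\bar Q}(\ell)+\mu\,,\qquad \ell\geq\ell_0\,.
\end{equation}
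The conditions for equality fix the configuration. Strings (1) and (2) form the undistorted $Q\bar Q$ string. String (3) has zero length, since $r_0>r_q$. The defect sits at a point where the string crosses the depth $r_0$.

For $\ell>\ell_0$ there are two such points, $x=\pm x_v$, with
\begin{equation}\label{xv}
x_v=\int_{r_0}^{\rho_\ell}\frac{w(\rho_\ell)\,dr}{\sqrt{w^2(r)-w^2(\rho_\ell)}}>0\,.
\end{equation}
Thus there are exactly two minima, and reflection symmetry is spontaneously broken.

Two further consequences of \eqref{master} will be useful. First, $E_{QQq}\geq E_{Q\bar Q}+\mu$ for all $\ell$. Second, $E_{QQq}$ is continuous and strictly increasing. This is because $\partial_\ell G=P>0$ and the minimum is always attained in $[\rho_\ell,1]$.

\subsubsection{A look at the diquark}

Expanding \eqref{xv} near the critical separation, we find the square root law of a continuous transition,
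\begin{equation}
x_v^2=\frac{r_0}{(1-v_0)\Lambda'(r_0)}\,(\ell-\ell_0)+o(\ell-\ell_0)\,.
\end{equation}
The distance along the $x$-axis from the light quark to the nearest heavy quark is
\begin{equation}
d=\tfrac12\ell-x_v=X\bigl(w(\rho_\ell),r_0\bigr)\,.
\end{equation}
Since $X$ increases with $P$, this distance decreases from $\ell_0/2$ to $X(\ep,r_0)$ as $\ell$ goes to infinity. The light quark therefore stays with one heavy quark, and the two form a diquark $[Qq]$ of bounded size. Contrary to the conclusion of \cite{QQq}, the picture $Q[Qq]$ is realized by the lowest connected configuration.

\subsection{What happens to configurations I and II?}

In the large $\ell$ form of configuration I, the defect is at $x=0$ and at some depth $r_v$. Each string passes through a turning point $\rho$, with $r_v<\rho<1$, before it reaches the defect. This is not one of the two minima, so its energy exceeds \eqref{exact}. We now show that it is not even a local minimum.

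With $P=w(\rho)$, the extent of one such string along the $x$-axis and its energy are
\begin{equation}
Y=2X(P,\rho)-X(P,r_v)=\rho\,\biggl(\int_0^1+\int_{r_v/\rho}^1\biggr)\frac{C\,du}{\sqrt{1-C^2}}\,,\qquad
D=PY+2S(P,\rho)-S(P,r_v)\,.
\end{equation}
Keep $r_v$ fixed. The prefactor, the integrand and the range of integration in $Y$ all grow with $\rho$, so $Y'(\rho)>0$. From \eqref{dS} we get $dD/dY=w(\rho)$. Now displace the defect by $\xi$ along the $x$-axis, and let the strings adjust to $Y=\ell/2\pm\xi$. The energy of the defect does not change, and the total energy changes by
\begin{equation}\label{unstable}
\Delta E=\frac{w'(\rho)}{Y'(\rho)}\,\xi^2+o(\xi^2)\,.
\end{equation}
This is negative, since $w'<0$. The whole large $\ell$ branch of configuration I is thus unstable. The argument does not involve the energy of the defect, so it also applies to the large $\ell$ tetraquark configuration of \cite{QQqq}.

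Configuration II has energy $E_{Q\bar Q}+U(r_*)$, where $r_*$ is a solution of $b=1$. In the range \eqref{range} it exists only for $\k=\k_*$, with $r_*^2=\frac1{12}$. By (ii), this is an inflection point of $U$. If the vertex slides along the string into the interior, the energy falls with no barrier.

\subsection{The disconnected configuration and string breaking}

The string breaks through the decay $QQq\to Qqq+Q\bar q$, so we need the minimal energy of a heavy-light baryon. If its vertex is at depth $r$, the least energy is ${\cal Q}+B+2M$. The derivative of this function is
\begin{equation}
w\,\bigl(1+b-2\min(1,p)\bigr)\,.
\end{equation}
By (ii), the energy is strictly decreasing for $r\leq r_q$. In particular, the configuration with the vertex at $r_*$, used in \cite{QQq,strb}, is again an inflection point.

For $r\geq r_q$ the ratio $(1+b)/p$ is increasing, by (i) and (iii). It is below $2$ at $r_q$ and above $2$ at $r_0$. Hence the minimum is at the unique solution $v_b=r_b^2$ of $2p=1+b$ in $(q,v_0)$, and
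\begin{equation}\label{Qqq}
E_{Qqq}={\cal Q}(r_b)+\frac{2\n\,\ep^{v_b/2}+3\k\,\ep^{-2v_b}}{\sqrt{v_b}}\,.
\end{equation}
Both light quarks sit on the vertex. The earlier configuration requires $\k\leq\k_*$, which has prevented the use of $\k=-0.102$ in problems involving $Qqq$ \cite{QQqq,QQbqq}. The present one exists in the whole range \eqref{range}.

To compare the thresholds, we write
\begin{equation}\label{deldef}
E_{Qqq}=E_{Q\bar q}+\mu+\delta\,,\qquad
\delta=\bigl[{\cal Q}(r_b)+m(r_b)-E_{Q\bar q}\bigr]+\bigl[U(r_b)-\mu\bigr]\,.
\end{equation}
The first bracket is $\int_{r_q}^{r_b}w(1-p)\,dr$ and the second is $\int_{r_b}^{r_0}w(p-b)\,dr$. Both are positive. The two integrands cross at $r_b$, so
\begin{equation}\label{delta}
\delta=\int_{r_q}^{r_0}dr\,w\,\min(1-p,\,p-b)>0\,.
\end{equation}

As in \cite{QQq,bulava}, the breaking distances are defined by equating the energies of the connected and disconnected configurations:
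\begin{equation}\label{lc}
E_{Q\bar Q}(\ell_{Q\bar Q})=2E_{Q\bar q}\,,\qquad
E_{QQq}(\ell_{QQq})=E_{Qqq}+E_{Q\bar q}=2E_{Q\bar q}+\mu+\delta\,.
\end{equation}
We make no linear approximation in these equations. In the Appendix we show that
\begin{equation}\label{app}
\ell_{Q\bar Q}>0.91\,\n+0.55>\Lambda(r_b)\,.
\end{equation}
At $\ell=\ell_{Q\bar Q}$ the $Q\bar Q$ string therefore reaches the depth $r_b$. Placing the defect there gives a trial configuration, and so
\begin{equation}
E_{QQq}(\ell_{Q\bar Q})\leq2E_{Q\bar q}+U(r_b)<2E_{Q\bar q}+\mu+\delta\,.
\end{equation}
Since $E_{QQq}$ is increasing, it follows that $\ell_{QQq}>\ell_{Q\bar Q}$. On the other hand, for $\ell>\ell_{Q\bar Q}$ Eq.\eqref{QQb} implies
\begin{equation}
E_{QQq}(\ell)\geq E_{Q\bar Q}(\ell)+\mu>2E_{Q\bar q}+\mu+\ep\,(\ell-\ell_{Q\bar Q})\,.
\end{equation}
Setting $\ell=\ell_{QQq}$, we obtain $\ell_{QQq}-\ell_{Q\bar Q}<\delta/\ep$.

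It remains to bound $\delta$. In \eqref{delta} we drop $b$, extend the integral to $r=1$, and use $p$ as the integration variable. Then
\begin{equation}
w\,dr=\frac{F(v)}{\n}\,|dp|\,,\qquad F(v)=\frac{\ep^{3v/2}}{v^{3/2}(3-v)}\,,\qquad \int_0^1dp\,\min(1-p,p)=\frac14\,.
\end{equation}
The function $\ln F$ is convex, so $F$ is largest at an endpoint of any interval. Also $q>0.24$, $F(0.24)<4.42$ and $F(1)<2.25$. We arrive at
\begin{equation}\label{bound}
0<\ell_{QQq}-\ell_{Q\bar Q}<\frac{\delta}{\ep}<\frac{\max\bigl(F(q),F(1)\bigr)}{4\ep\,\n}<\frac{0.41}{\n}\,.
\end{equation}
Dividing by $\ell_{Q\bar Q}>0.91\,\n$ gives \eqref{main2}.

Thus the two distances are never equal, but their closeness is not an accident of the parameter values. For set $L$ one has $F(q)=2.255$, and \eqref{bound} limits the difference to $0.02\,\text{fm}$ for every $\k$ in the range. Of the two estimates in \cite{QQq}, the one for set $L$ exceeds this bound and the one for set $P$ has the opposite sign.

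When $\ell_{QQq}\geq\ell_0$, Eqs.\eqref{exact} and \eqref{lc} also give the exact relation
\begin{equation}\label{shift}
E_{Q\bar Q}(\ell_{QQq})=E_{Q\bar Q}(\ell_{Q\bar Q})+\delta\,.
\end{equation}

\subsection{Some estimates}

Table \ref{tab} illustrates the formulas in physical units. The entries were evaluated by hand from the algebraic equations and one-dimensional integrals above, and the proofs do not depend on them.\footnote{We have not refitted the parameters. In set $P$, the value of $\n$ was originally fixed with the earlier expression for $E_{Qqq}$ \cite{strb}.}

\begin{table}[h]
\begin{tabular}{lccc}
\hline\hline
 & \quad$L$, $\k=\k_*$\quad & \quad$L$, $\k=-0.102$\quad & \quad$P$, $\k=\k_*$\quad\\
\hline
$q$ & 0.566 & 0.566 & 0.277\\
$v_b$ & 0.662 & 0.733 & 0.320\\
$v_0$ & 0.829 & 0.956 & 0.448\\
$\ell_0$ (fm) & 0.70 & 1.1 & 0.56\\
$\mu$ (MeV) & 576 & 590 & 406\\
$\delta$ (MeV) & 7 & 16 & 4\\
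$\ell_{QQq}-\ell_{Q\bar Q}$ (fm) & 0.006 & 0.015 & 0.004\\
the same in \cite{QQq} (fm) & 0.037 & not defined & $-0.001$\\
\hline\hline
\end{tabular}
\caption{Critical separation, defect energy and shift of the string breaking distance.}
\label{tab}
\end{table}

In all three cases $\ell_0$ is below $\ell_{Q\bar Q}$, which is $1.22\,\text{fm}$ for set $L$ and $1.07\,\text{fm}$ for set $P$ \cite{strb}. So the diquark forms before the string breaks. For set $L$ with $\ell_{Q\bar Q}=1.220\,\text{fm}$, we get $\ell_{QQq}\approx1.226\,\text{fm}$ at $\k=\k_*$, instead of $1.257\,\text{fm}$. At $\k=-0.102$ we get $1.235\,\text{fm}$.

We can also compare the energies at $\k=\k_*$. The baryon energy \eqref{Qqq} is lower than the earlier one by $36\,\text{MeV}$ for set $L$ and $10\,\text{MeV}$ for set $P$. Configuration II lies above \eqref{exact} by $U(r_*)-\mu$, which is $43\,\text{MeV}$ and $14\,\text{MeV}$, respectively. For configuration I, the asymptotic formula of \cite{QQq} gives
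\begin{equation}
\lim_{\ell\to\infty}\bigl(E^{(\text{I})}_{QQq}-E_{QQq}\bigr)=U(r_1)-\mu+2\int_{r_1}^1dr\,\sqrt{w^2-\ep^2}\,,
\end{equation}
where $r_1$ solves $2\sqrt{1-\ep^2/w^2}=b-p$. This is about $2\,\text{MeV}$ for set $L$ and $15\,\text{MeV}$ for set $P$. As a check, the two gaps for set $L$ differ by $41\,\text{MeV}$, which is the splitting between configurations I and II found in \cite{QQq}.

\section{Systems with More Light Quarks}
\renewcommand{\theequation}{4.\arabic{equation}}
\setcounter{equation}{0}

Now consider a connected configuration without loops that has two heavy sources and $N$ light quarks or antiquarks. Three strings meet at each vertex, so there are $N$ vertices and antivertices in total. At zero chemical potential an antivertex has energy $B$ and an antiquark has energy $m$ \cite{QQqq}.

There is a unique path $\Gamma$ between the heavy sources, and its energy is at least $E_{Q\bar Q}(\ell)$. The remaining strings form binary trees attached to $\Gamma$. We orient them away from $\Gamma$, and at each vertex off $\Gamma$ we label the two outgoing strings left and right.

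Next we assign to each vertex a path ending on a light quark or antiquark. For a vertex on $\Gamma$, the path starts along its only outgoing string. For any other vertex, it starts along the right string. After that it always takes the left string. Each string off $\Gamma$ lies on exactly one of these paths, as one sees by tracing it back to the first string not labeled left. In particular, the $N$ paths have $N$ different endpoints.

By Sec.III A, a vertex together with its path and light quark has energy at least $\mu$. Adding the contributions gives the lower bound $E_{Q\bar Q}+N\mu$. For $\ell\geq\ell_0$ the bound is attained by placing all the vertices and light quarks on the $Q\bar Q$ string at the depth $r_0$. Thus, for every tree topology, the minimal energy is
\begin{equation}\label{EN}
E_N(\ell)=E_{Q\bar Q}(\ell)+N\mu\,,\qquad\ell\geq\ell_0\,,
\end{equation}
with the same $\mu$ and $\ell_0$ as for the $QQq$ system.

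This covers the connected configurations of $QQ\bar q\bar q$ and $Q\bar Qq\bar q$, with $N=2$, and of $QQqq\bar q$, with $N=3$. For $Q\bar Qq\bar q$ the two defects can be put at $x_v$ and $-x_v$, so the vertex and antivertex need not coincide. For set $L$ at $\k=\k_*$, the energy \eqref{EN} is then lower than that of \cite{QQbqq} by $2(U(r_*)-\mu)\approx86\,\text{MeV}$. In these systems disconnected configurations may lie lower still. Eq.\eqref{EN} gives the diagonal element of the model Hamiltonian that belongs to the connected one.

\section{Concluding comments}

The mechanism behind \eqref{exact} is not tied to the metric \eqref{metric}. In any static background, strings (1) and (2) cost at least the minimal energy of a connected $Q\bar Q$ string, and the rest costs at least $\mu=\inf U$. So $E_{QQq}=E_{Q\bar Q}+\mu$ whenever a minimal $Q\bar Q$ string passes through a global minimum of $U$. In the present model this happens because $\k<0$ moves the minimum of $U$ in front of the wall. It would be useful to check this condition in the thermal backgrounds of \cite{hot}.

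Our results concern the classical static model with a fixed number of vertices. The barrier between the two minima is small, so quantum fluctuations may well spread the light quark along the string. One would then expect a pair of levels, even and odd under the reflection. We have computed neither their splitting nor the mixing with the disconnected configuration.

Finally, the model is not exactly dual to QCD, and its predictions need an independent test. Two of them are free of the normalization constant. One is that $E_{QQq}-E_{Q\bar Q}$ reaches a plateau before the string breaks. The other is that the plateau lies below $E_{Qqq}-E_{Q\bar q}$ by the small amount $\delta$. Both could be examined by computing these static energies on the same lattice ensemble.

\appendix
\section{Some inequalities for the quark-antiquark string}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

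Here we derive \eqref{app}. We use one known result, from the Appendix of \cite{QQq}: as $\ell\to\infty$,
\begin{equation}
E_{Q\bar Q}=\ep\,\ell-2I_0+o(1)\,,\qquad
I_0=\int_0^1\frac{du}{u^2}\Bigl(1+u^2-\ep^{u^2}\bigl[1-u^4\ep^{2(1-u^2)}\bigr]^{1/2}\Bigr)\approx0.751\,.
\end{equation}
By \eqref{QQb}, $E_{Q\bar Q}-\ep\,\ell$ is increasing, so it stays below $-2I_0$. Hence $\ell_{Q\bar Q}>\frac{2}{\ep}(E_{Q\bar q}+I_0)$. The power series of ${\cal Q}$ and $m$ give ${\cal Q}\geq r-1/r$ and $m\geq\n/r+\n r/2$. For $\n\geq\frac32$ it follows that
\begin{equation}
E_{Q\bar q}\geq\min_{r>0}\Bigl[\frac{\n-1}{r}+\Bigl(1+\frac\n2\Bigr)r\Bigr]=\sqrt{2(\n-1)(\n+2)}\geq1.24\,\n\,.
\end{equation}
Thus $\ell_{Q\bar Q}>0.91\,\n+0.55$, which is the first inequality.

For the second, we change the integration variable in $\Lambda$ from $r$ to the tangent angle $\theta$, defined by $\cos\theta=w(\rho)/w(r)$. Let $\phi(r)=1/r-r$, so that $w'/w=-2\phi$. Then $\tan\theta\,d\theta=-2\phi\,dr$, and
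\begin{equation}
\Lambda(\rho)=2\int_0^\rho dr\,\cot\theta=\int_0^{\pi/2}\frac{d\theta}{\phi}\,,\qquad
\frac{d(\phi^2)}{d\theta}=\Bigl(1+\frac1{r^2}\Bigr)\tan\theta\geq2\theta\,.
\end{equation}
Therefore $\phi^2\geq\phi^2(\rho)+\theta^2$, and
\begin{equation}
\Lambda(\rho)\leq\operatorname{arsinh}\frac{\pi}{2\phi(\rho)}\,.
\end{equation}
Now $\phi=p\sqrt{w}/\n$. At $r=r_b$ we have $p=(1+b)/2>\frac12$ and $w>\ep$. So $\phi(r_b)>\sqrt{\ep}/(2\n)$, and
\begin{equation}
\Lambda(r_b)<\operatorname{arsinh}\frac{\pi\n}{\sqrt{\ep}}\,.
\end{equation}
At $\n=\frac32$ the right hand side is below $1.78$, while $0.91\,\n+0.55=1.915$. Its derivative with respect to $\n$ is less than $1/\n\leq\frac23$. Hence $\Lambda(r_b)<0.91\,\n+0.55$ for all $\n\geq\frac32$.

\end{document}
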